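\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{result}{Result}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Geometrical optics to all orders through conjugate points\\ for scalar, electromagnetic and gravitational waves}
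\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The corrections to geometrical optics obey transport equations whose sources are not integrable at a conjugate point. We replace these equations, at every order in the inverse frequency, by the geodesic deviation equation and finitely many integrals that are regular along the entire ray. The construction applies to scalar, electromagnetic and gravitational waves, and needs no symmetry of the spacetime and no assumption on the type of caustic. We prove that it gives the asymptotic expansion of the exact wave beyond any number of conjugate points. Relative to the leading amplitude, the $j$th correction has a pole of order at most $3j$ and no logarithms, and this order is attained. It follows that the usual transport equations are solved correctly by taking Hadamard finite parts or, in an analytic spacetime, by a detour in the complex affine parameter. As an application, we express the helicity dependence of the first correction in vacuum in terms of differential precession, in a form that is valid beyond caustics.
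\end{abstract}

\section{Introduction\label{sec:intro}}

A gravitational field focuses rays as well as deflecting them. Strong lensing therefore produces caustics, and the rays that form the later images have typically touched a caustic on their way to the observer. At the point of contact, a conjugate point, the cross section of the beam vanishes. At leading order the only lasting effect is a phase shift of $-\pi/2$ for each direction in which the beam collapses \cite{Maslov,HarteDrivas}.

Gravitational waves can have wavelengths that are not negligible on the scale of a lens. This has renewed interest in the corrections to geometrical optics in inverse powers of the frequency $\omega$, which were studied by Ehlers \cite{Ehlers} and Anile \cite{Anile}. The corrections describe dispersion, distortions of the polarization and effects that depend on helicity \cite{DolanHigher,Harte,CusinLagos,BruyerePitrou,LiHouZhao}. They are found by integrating transport equations along a ray, with sources built from the Newman--Penrose (NP) scalars of the congruence and their derivatives.

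These sources diverge at a conjugate point. Dolan \cite{Dolan} showed how six NP scalars can nevertheless be followed along a whole ray, by expressing them through regular solutions of the equations of geodesic deviation and differential precession. The amplitude corrections pose a harder problem. They are \emph{integrals} of divergent quantities, so a new integration constant appears after each conjugate point, at each order. These constants must be fixed by the wave equation itself. At sub-leading order, Shipley \cite{Shipley} derived near-caustic series and a numerical method for stepping across the singularity, for electromagnetic waves on Kerr spacetime. Recently Li, Hou and Zhao \cite{LiHouZhao} used a numerical regularization at the same order for gravitational waves on Schwarzschild spacetime.

Here we solve the problem at all orders, on any smooth background. We show that the amplitude at order $\omega^{-j}$ is
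\begin{equation}
a_j=(\det\sA)^{-1/2}\Big[\exp\Big(\frac i2\,\partial_z\cdot \sA^{-1}\sB\,\partial_z\Big)\,p_{2j}(\nu,v,z)\Big]_{v=z=0}. \label{eq:main}
\end{equation}
In this formula $\nu$ is the affine parameter, $\sA(\nu)$ and $\sB(\nu)$ are $2\times2$ solutions of the geodesic deviation equation, and $p_{2j}$ is a polynomial in three auxiliary variables $(v,z^1,z^2)$. The coefficients of $p_{2j}$ are iterated integrals of smooth functions along the ray. As in Dolan's method, all singularities are thus confined to one matrix inversion, carried out at the end. We prove that Eq.~\eqref{eq:main} gives the asymptotics of exact solutions, and deduce that the unknown constants are those of the Hadamard finite part.

Several of our tools are classical. The existence of an expansion beyond a caustic is part of Maslov's theory of oscillatory integrals \cite{Maslov,Duistermaat}, which changes representation near each caustic. We use such integrals in the proofs, but they do not appear in the final equations. The expansion about a ray is the Penrose--Fermi expansion of Blau, Frank and Weiss \cite{BFW}. The idea of factoring out the quadratic part of the dynamics comes from the theory of Gaussian beams, wave packets and normal forms \cite{BabichBuldyrev,CombescureRobert,Zelditch}. Gr\'emaud \cite{Gremaud} computed the first $\hbar$ correction to a Schr\"odinger propagator from differential equations along one trajectory, and a complex detour has been used for the leading (van Vleck) amplitude \cite{HollowoodShore}. To our knowledge, neither a regular all-orders transport system for waves on curved spacetime nor a proof of the finite-part rule has been given before.

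Section~\ref{sec:fund} collects facts about ray series and conjugate points. In Sec.~\ref{sec:go} we expand the wave operator about a ray (\ref{sec:fermi}) and derive the regular transport equations (\ref{sec:regular}). In Sec.~\ref{sec:conj} we cross a conjugate point (\ref{sec:cross}), identify the continued amplitudes (\ref{sec:cont}), compare with exact solutions (\ref{sec:exact}) and find the strength of the poles (\ref{sec:sharp}). Section~\ref{sec:lensing} treats the NP scalars, differential precession and an example. Section~\ref{sec:disc} contains a discussion.

\emph{Conventions:} The signature is $-+++$, and $[\nabla_c,\nabla_d]X^a=R^a{}_{bcd}X^b$. A vector used as an index denotes contraction, as in $R_{kXkX;X}=k^aX^bk^cX^dX^e\nabla_eR_{abcd}$. Screen indices $i,i'$ take the values $1,2$ and are summed when repeated. An overdot is $d/d\nu$, acting on components in a parallel frame, and $\{\,,\}$ is the anticommutator. The symbol $O(\omega^{-\infty})$ means smaller than every power of $\omega^{-1}$ as $\omega\to+\infty$, locally uniformly and with all derivatives.

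\section{Fundamentals\label{sec:fund}}

\subsection{Wave equations and ray series}

Let $u$ be a complex tensor field satisfying
\begin{equation}
Pu\equiv\Box u+Eu=0, \label{eq:wave}
\end{equation}
where $E$ is a smooth linear map at each point. A massless scalar field has $E=0$. The Lorenz-gauge vector potential has $(Eu)_a=-R_a{}^bu_b$, and the Faraday tensor also obeys an equation of this form. The Lorenz-gauge metric perturbation of a vacuum spacetime has $(Eu)_{ab}=2R^c{}_a{}^d{}_b\,u_{cd}$ \cite{Dolan}. Our results hold for all solutions of Eq.~\eqref{eq:wave}, and so in particular for those that also satisfy the gauge conditions and constraints.

By a \emph{ray series} we mean a formal solution $u\sim e^{i\omega\Psi}\sum_{j\ge0}\omega^{-j}a_j$ on an open set, with $\Psi$ real and $k_a=\nabla_a\Psi$ future-pointing. That is,
\begin{equation}
k^ak_a=0,\qquad (2k^a\nabla_a+\nabla_ak^a)\,a_j=iPa_{j-1},\qquad a_{-1}=0. \label{eq:hier}
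\end{equation}
These equations are solved by characteristics from data on a hypersurface transverse to the rays, and the solution extends along a ray up to its first conjugate point. A Borel sum of the series (a smooth field having that asymptotic expansion) satisfies $Pu=O(\omega^{-\infty})$.

We fix a ray segment $\gamma(\nu)$, $0\le\nu\le L$, without self-intersections, and a ray series near $\gamma(0)$. We set $\Psi=0$ on $\gamma$. Let $\{k,n,e_1,e_2\}$ be a parallel frame on $\gamma$, where $n$ is null, $k\cdot n=-1$, and the $e_i$ are orthonormal and orthogonal to $k$ and $n$.

\subsection{Geodesic deviation\label{sec:dev}}

Let $\sR_{ii'}=R_{kiki'}$. Define two real matrix solutions of the geodesic deviation equation $\ddot\xi=-\sR\xi$ by
\begin{equation}
\sA(0)=\sI,\quad \dot\sA_{ii'}(0)=\nabla_i\nabla_{i'}\Psi,\qquad \sB(0)=0,\quad\dot\sB(0)=\sI .
\end{equation}
The columns of $\sA$ are the deviation vectors of the beam. The $4\times4$ matrix with rows $(\sA,\sB)$ and $(\dot\sA,\dot\sB)$ is symplectic at $\nu=0$, and hence for all $\nu$. Thus
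\begin{equation}
\sA^T\dot\sA=\dot\sA^T\sA,\qquad \sA\sB^T=\sB\sA^T,\qquad \sA^T\dot\sB-\dot\sA^T\sB=\sI=\dot\sB\sA^T-\dot\sA\sB^T. \label{eq:sympl}
\end{equation}
The conjugate points are the zeros of $\Delta\equiv\det\sA$. Elsewhere, the matrices $\sM\equiv\dot\sA\sA^{-1}$ and $\sN\equiv\sA^{-1}\sB$ are symmetric, $\sM$ is the transverse Hessian of the phase, and
\begin{equation}
\dot\sM+\sM^2+\sR=0,\qquad \frac{\dot\Delta}{\Delta}=\tr\sM=\nabla_ak^a,\qquad \dot\sB-\sM\sB=\sA^{-T},\qquad\dot\sN=\sA^{-1}\sA^{-T}. \label{eq:MN}
\end{equation}

Let $\nu_c$ be a conjugate point of multiplicity $d=\dim\ker\sA(\nu_c)$, and write $t=\nu-\nu_c$. The matrix $\dot\sA(\nu_c)$ is injective on this kernel, because a non-zero deviation vector cannot vanish together with its derivative. By the first of Eqs.~\eqref{eq:sympl}, it maps the kernel onto the orthogonal complement of the range of $\sA(\nu_c)$. Now use a basis whose first $d$ vectors span the kernel, and divide the corresponding columns of $\sA$ by $t$. The resulting matrix is smooth, and it is invertible at $t=0$. Hence
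\begin{equation}
t^{-d}\Delta\ \text{is smooth and non-zero near $t=0$},\qquad t\sA^{-1}\ \text{and}\ t\sN\ \text{are smooth}. \label{eq:simple}
\end{equation}
In particular, there are finitely many conjugate points on $[0,L]$. Let $\fm(\nu)$ be the number in $(0,\nu)$, counted with multiplicity. Throughout, we use the branch
\begin{equation}
\Delta^{-1/2}\equiv|\Delta|^{-1/2}e^{-i\pi\fm/2}. \label{eq:branch}
\end{equation}

\subsection{Poles and finite parts\label{sec:fp}}

In terms of $b_j\equiv\Delta^{1/2}a_j$, the transport equations on $\gamma$ read
\begin{equation}
\dot b_j=\frac i2\,\Delta^{1/2}Pa_{j-1}. \label{eq:bdot}
\end{equation}
They allow $b_j$ to change by an arbitrary constant at $\nu_c$. Multiplying by a power of $t$ to obtain a bounded variable does not settle the matter, since such a change in $b_j$ leaves the first $r-1$ derivatives of $t^rb_j$ unaffected at $t=0$.

Let $F$ be smooth on $[0,L]$ except at the conjugate points. We say that $F$ is of \emph{pole type} if, at each of them, $t^rF$ extends smoothly across $t=0$ for some integer $r$. Such functions are closed under sums, products and differentiation. By Taylor's theorem, $F$ is locally a polynomial in $1/t$ plus a smooth function. Therefore $\dot F$ has no term in $1/t$, and
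\begin{equation}
F(\nu)-F(0)=\fp\int_0^\nu\dot F\,d\nu'. \label{eq:fp}
\end{equation}
Here the Hadamard finite part is defined by removing the intervals $|t|<\delta$, discarding negative powers of $\delta$, and letting $\delta\to0$. In particular, a function of pole type whose derivative vanishes away from the conjugate points is constant on all of $[0,L]$.

\section{Geometrical optics to all orders\label{sec:go}}

\subsection{The wave operator near a ray\label{sec:fermi}}

Null Fermi coordinates $(\nu,w,x^1,x^2)$ label the point $\exp_{\gamma(\nu)}X$, where $X=wn+x^ie_i$. On $\gamma$ the metric is $\mathring g=-2\,d\nu\,dw+dx^idx^i$. The coordinate vectors obey the deviation equation along the radial geodesics, and its Taylor expansion gives \cite{LiNi,BFW}
\begin{subequations}\label{eq:metric}
\begin{align}
g_{\nu\nu}&=-R_{kXkX}-\tfrac13R_{kXkX;X}-\tfrac1{12}R_{kXkX;XX}+\tfrac13R_{aXkX}R^a{}_{XkX}+O(X^5),\\
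g_{\nu I}&=\mathring g_{\nu I}-\tfrac23R_{kXIX}-\tfrac14R_{kXIX;X}+O(X^4),\\
g_{IJ}&=\mathring g_{IJ}-\tfrac13R_{IXJX}+O(X^3),
\end{align}
\end{subequations}
with $I,J\in\{w,1,2\}$. We take components of $u$ in the frame that is parallel along the radial geodesics. Then $\nabla_a=\partial_a+\Omega_a$, with $X^I\Omega_I=0$ and $\Omega_a=0$ on $\gamma$. Let $\FF_{ab}=[\nabla_a,\nabla_b]$ be the curvature acting on $u$. Contracting it with $X$ and expanding gives
\begin{equation}
\Omega_\nu=\FF_{Xk}+\tfrac12\FF_{Xk;X}+O(X^3),\qquad\Omega_I=\tfrac12\FF_{XI}+O(X^2).
\end{equation}
It is convenient to multiply $u$ by $|g|^{1/4}=1-\frac1{12}R_{XX}+\frac16R_{nXkX}+O(X^3)$, which equals $1$ on $\gamma$. The wave operator becomes
\begin{equation}
|g|^{1/4}P|g|^{-1/4}=(\partial_a+\Omega_a)g^{ab}(\partial_b+\Omega_b)+E-|g|^{-1/4}\partial_a\big(g^{ab}\partial_b|g|^{1/4}\big). \label{eq:Ptilde}
\end{equation}

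Now put $\epsilon=\omega^{-1/2}$, $x=\epsilon y$ and $w=\epsilon^2v$. Since $g^{ab}-\mathring g^{ab}=O(X^2)$ and $\Omega_a=O(X)$, the Taylor expansion of Eq.~\eqref{eq:Ptilde} has the form $\epsilon^{-2}\sum_{r\ge0}\epsilon^rP_r$. Each $P_r$ is a finite sum of terms
\begin{equation}
y^\alpha v^h\,\partial_y^\beta\,\partial_v^{\,c}\,\partial_\nu^{\,c'},\qquad|\alpha|+2h-|\beta|-2c=r-2,\qquad|\beta|+c+c'\le2, \label{eq:terms}
\end{equation}
with coefficients that are smooth in $\nu$ and independent of the congruence. The leading operator is
\begin{equation}
P_0=-2\partial_\nu\partial_v+\partial_y\cdot\partial_y+(y\cdot\sR y)\,\partial_v^2 .
\end{equation}

The first correction to geometrical optics needs two more operators. Inverting Eqs.~\eqref{eq:metric} gives
\begin{align*}
g^{ww}&=\epsilon^2R_{kyky}+\epsilon^3G_3+\epsilon^4G_4+\ldots,& g^{wi}&=\epsilon^2G_2^i+\epsilon^3G_3^i+\ldots,\\
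g^{\nu w}&=-1+\tfrac23\epsilon^2R_{kyny}+\ldots,& g^{ii'}&=\delta^{ii'}+\tfrac13\epsilon^2R_{iyi'y}+\ldots,
\end{align*}
where
\begin{subequations}
\begin{align}
G_2^i&=-\tfrac23R_{kyiy},\qquad G_3=2vR_{kykn}+\tfrac13R_{kyky;y},\\
G_3^i&=-\tfrac23v\,(R_{kniy}+R_{kyin})-\tfrac14R_{kyiy;y},\\
G_4&=v^2R_{knkn}+\tfrac13v\,(2R_{kykn;y}+R_{kyky;n})+\tfrac1{12}R_{kyky;yy}\nonumber\\
&\quad+\tfrac19R_{kyiy}R_{kyiy}-\tfrac23R_{kyky}R_{kyny}.
\end{align}
\end{subequations}
With $\partial_i=\partial/\partial y^i$, and derivatives acting on everything to their right,
\begin{subequations}\label{eq:P12}
\begin{align}
P_1&=\partial_vG_3\partial_v+\partial_vG_2^i\partial_i+\partial_iG_2^i\partial_v-2\FF_{yk}\partial_v,\\
P_2&=\partial_vG_4\partial_v+\partial_vG_3^i\partial_i+\partial_iG_3^i\partial_v+\tfrac13\partial_iR_{iyi'y}\partial_{i'}+\tfrac23\{\partial_\nu,R_{kyny}\}\partial_v\nonumber\\
&\quad-\{\partial_v,\,v\FF_{nk}+\tfrac12\FF_{yk;y}\}+\FF_{yi}\partial_i+E+\tfrac16R_{ii}-\tfrac13R_{niki}.
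\end{align}
\end{subequations}

\subsection{Regular transport equations\label{sec:regular}}

\subsubsection{A change of variables}

In counting the degree of a polynomial, we assign degree two to $v$ and degree one to each transverse variable. Away from the conjugate points, the phase is $\Psi=-w+\frac12x\cdot\sM x+\ldots$, and the same scaling turns a ray series into
\begin{equation}
|g|^{1/4}e^{i\Psi/\epsilon^2}\sum_j\epsilon^{2j}a_j\;\sim\;e^{-iv+iy\cdot\sM y/2}\sum_{l\ge0}\epsilon^lq_l(\nu,v,y). \label{eq:q}
\end{equation}
A Taylor term of $\Psi$ of degree $r\ge3$ enters the exponent with $\epsilon^{r-2}$, and $r\le3(r-2)$. Hence $q_l$ is a polynomial in $(v,y)$ of degree at most $3l$, with parity $(-1)^l$ in $y$. Its coefficients are polynomials in the Taylor coefficients of $\Psi$, $|g|^{1/4}$ and the $a_j$. On the ray, $a_j=q_{2j}(\nu,0,0)$.

For a polynomial $p(\nu,v,z)$, with $z\in\mathbb R^2$, define
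\begin{equation}
(Up)(\nu,v,y)=\Delta^{-1/2}e^{-iv+iy\cdot\sM y/2}\,(Tp)(\nu,v,\sA^{-1}y),\qquad T=\exp\big(\tfrac i2\partial_z\cdot\sN\partial_z\big).
\end{equation}
On polynomials, $T$ and $T^{-1}$ are finite sums. We can therefore write the right-hand side of Eq.~\eqref{eq:q} as $\sum_l\epsilon^lUp_l$, where
\begin{equation}
p_l=T^{-1}\big[\Delta^{1/2}q_l(\nu,v,\sA z)\big]. \label{eq:pq}
\end{equation}
At $\nu=0$ we have $p_l=q_l$, so the initial values of the $p_l$ can be read off from Eq.~\eqref{eq:q}. The amplitudes are recovered from
\begin{equation}
b_j=\sum_{r=0}^{3j}\frac1{r!}\Big(\frac i2\,\partial_z\cdot\sN\partial_z\Big)^{r}p_{2j}\Big|_{v=z=0}, \label{eq:b}
\end{equation}
which is Eq.~\eqref{eq:main}.

\subsubsection{Removing the singular coefficients}

Introduce the operators
\begin{equation}
Y=\sA z-i\sB\,\partial_z,\qquad\Pi=\dot\sA z-i\dot\sB\,\partial_z,\qquad D=1+i\partial_v .
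\end{equation}
Their coefficients are smooth along the whole ray. We claim that
\begin{equation}
yU=UY,\qquad\partial_yU=iU\Pi,\qquad\partial_vU=-iUD,\qquad\partial_\nu U=U\big[\partial_\nu-\tfrac i2(\Pi\cdot\Pi+Y\cdot\sR Y)\big]. \label{eq:inter}
\end{equation}
The first identity follows from $zT=T(z-i\sN\partial_z)$. For the second, differentiation gives $-i\partial_yU=U(\sM Y-i\sA^{-T}\partial_z)$, and the bracket equals $\Pi$ by Eqs.~\eqref{eq:MN}. The third is immediate. For the last, let $F(\nu,z)$ be any function and put $z=\sA^{-1}y$. Equations~\eqref{eq:MN} and the chain rule give
\[
\big(i\partial_\nu+\tfrac12\partial_y\cdot\partial_y-\tfrac12y\cdot\sR y\big)\Delta^{-1/2}e^{iy\cdot\sM y/2}F
=\Delta^{-1/2}e^{iy\cdot\sM y/2}\big(i\partial_\nu+\tfrac12\partial_z\cdot\dot\sN\partial_z\big)F ,
\]
where $\partial_\nu$ is taken at fixed $y$ on the left and at fixed $z$ on the right. For $F=Tp$ we have $(i\partial_\nu+\frac12\partial_z\cdot\dot\sN\partial_z)F=iT\partial_\nu p$. Together with the first two identities, this proves the claim.

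It follows that $P_rU=U\widehat P_r$, where $\widehat P_r$ is obtained from $P_r$ by the substitutions
\begin{equation}
y\to Y,\qquad\partial_y\to i\Pi,\qquad\partial_v\to-iD,\qquad\partial_\nu\to\partial_\nu-\tfrac i2(\Pi\cdot\Pi+Y\cdot\sR Y), \label{eq:subs}
\end{equation}
with the order of the factors kept. No inverse of $\sA$ occurs in $\widehat P_r$. In particular,
\begin{equation}
\widehat P_0=2iD\partial_\nu+i\partial_v\,(\Pi\cdot\Pi-D\,Y\cdot\sR Y).
\end{equation}
The wave equation now reads $\sum_{r=0}^l\widehat P_rp_{l-r}=0$ for each $l$. On polynomials, $D^{-1}=\sum_{h\ge0}(-i\partial_v)^h$ is a finite sum, and so
\begin{equation}
\boxed{\;\partial_\nu p_l=-\frac12D^{-1}(\Pi\cdot\Pi-D\,Y\cdot\sR Y)\,\partial_vp_l+\frac i2D^{-1}\sum_{r=1}^l\widehat P_r\,p_{l-r}\;} \label{eq:system}
\end{equation}

This system closes on polynomials of the stated degree. Under the substitutions \eqref{eq:subs}, a term \eqref{eq:terms} changes the parity in $z$ by $(-1)^r$, and it raises the degree by at most
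\begin{equation}
|\alpha|+2h+|\beta|+2c'=r-2+2(|\beta|+c+c')\le r+2 . \label{eq:degree}
\end{equation}
For $r\ge1$ this is at most $3r$. The first term on the right of Eq.~\eqref{eq:system} does not raise the degree, and it lowers the power of $v$. So if we proceed upwards in $l$, and for each $l$ downwards in powers of $v$, the derivative of each coefficient involves only coefficients that are already known. We have shown the following.

\begin{result}\label{res:regular}
With initial values taken from Eq.~\eqref{eq:q}, the system \eqref{eq:system} has a unique polynomial solution that is smooth on all of $[0,L]$. The degree of $p_l$ is at most $3l$. Once $\sA$ and $\sB$ are known, each coefficient is obtained by a single integration of a smooth function.
\end{result}

The polynomial $p_0=a_0(0)$ is constant. The first correction $b_1$ requires at most $8$ coefficients of $p_1$ and $30$ of $p_2$ for each component of the field. The $j$th correction requires $O(j^4)$.

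\section{Conjugate points\label{sec:conj}}

So far, Eq.~\eqref{eq:b} has been established up to the first conjugate point. We now show that the smooth solution of Eq.~\eqref{eq:system} also describes the wave afterwards.

\subsection{Crossing a conjugate point\label{sec:cross}}

Suppose that the ray series is known just before a conjugate point $\nu_c$. We shall write it as a superposition of waves that do not focus there.

Choose $\nu_1<\nu_c<\nu_2$, and let $\sJ$ solve the deviation equation with $\sJ(\nu_1)=\sI$ and $\dot\sJ(\nu_1)=c\sI$. If $[\nu_1,\nu_2]$ is short enough, it contains no other conjugate point, and $\sJ$ is invertible on it for every $c\in[0,1]$. Fix such a $c$ for which $\sC\equiv c\sI-\sM(\nu_1)$ is invertible. For small $\theta\in\mathbb R^2$, let $(S,\fa_j)$ be the ray series with data
\begin{equation}
S=\Psi+\tfrac12(x-\theta)\cdot\sC(x-\theta),\qquad\fa_j=a_j\qquad\text{on }\nu=\nu_1 .
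\end{equation}
For $\theta=0$, the curve $\gamma$ is one of its rays, with deviation matrix $\sJ$. Hence $S$ and the $\fa_j$ are smooth in position and in $\theta$ near $\gamma([\nu_1,\nu_2])\times\{0\}$. Let $\fa$ be a Borel sum of $\sum\omega^{-j}\fa_j$, and let $\psi(\theta)$ be a cutoff equal to $1$ near $0$. Then
\begin{equation}
\mathcal I=\frac{\omega}{2\pi}|\det\sC|^{1/2}e^{-i\pi\sgn\sC/4}\int e^{i\omega S}\,\fa\,\psi\,d^2\theta \label{eq:I}
\end{equation}
satisfies $P\mathcal I=O(\omega^{-\infty})$ in a neighbourhood of the whole segment.

Differentiating the eikonal equation shows that $S_\theta\equiv\partial S/\partial\theta$ is constant along the rays of $S$. Its value is $-\sC(x_1-\theta)$, where $x_1$ is the transverse position at which the ray meets $\nu=\nu_1$. At a stationary point, therefore, $x_1=\theta$, and the ray starts with $S=\Psi$ and $dS=d\Psi$. Thus the stationary points correspond to the rays of the original congruence. On $\gamma$ the point $\theta=0$ is stationary.

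Let $\sH(\nu)$ be the Hessian $S_{\theta\theta}$ at this point. Differentiating the eikonal equation twice gives $\dot\sH=-g^{ab}\,\partial_aS_\theta\,(\partial_bS_\theta)^T$. The gradient of $S_\theta$ is orthogonal to $k$, so only its screen components contribute. These are $-\sC\sJ^{-1}$, by the formula for $S_\theta$. Therefore
\begin{equation}
\dot\sH=-\sC\sJ^{-1}\sJ^{-T}\sC<0,\qquad\sH(\nu_1)=\sC .
\end{equation}
As in Eqs.~\eqref{eq:MN}, the matrix $\sJ\int_{\nu_1}^\nu\sJ^{-1}\sJ^{-T}d\nu'$ solves the deviation equation with data $(0,\sI)$ at $\nu_1$. So $\sJ\sC^{-1}\sH$ solves it with data $(\sI,\sM(\nu_1))$, and
\begin{equation}
\sH=\sC\,\sJ^{-1}\sA\,\sA(\nu_1)^{-1}. \label{eq:H}
\end{equation}
By Eq.~\eqref{eq:simple}, $\sH^{-1}$ is of pole type. The kernel of $\sH(\nu_c)$ has dimension $d$, and since $\dot\sH<0$, the signature of $\sH$ falls by $2d$ at $\nu_c$. Consequently $|\det\sH|^{-1/2}e^{i\pi\sgn\sH/4}$ equals $\Delta^{-1/2}$ times a smooth non-zero function, with the branch \eqref{eq:branch}.

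Near a point $\gamma(\nu)$ with $\nu\ne\nu_c$, the stationary point is non-degenerate and depends smoothly on position. By the stationary phase theorem (Ref.~\cite{Hormander}, Theorems 7.7.5 and 7.7.6), its contribution to $\mathcal I$ has an expansion $e^{i\omega\Psi}\sum\omega^{-j}a_j$, which may be differentiated term by term. Here
\begin{equation}
\Psi=S,\qquad a_j=\Big|\frac{\det\sC}{\det S_{\theta\theta}}\Big|^{1/2}e^{i\pi(\sgn S_{\theta\theta}-\sgn\sC)/4}\,Q_j \label{eq:sp}
\end{equation}
are evaluated at the stationary point, and $Q_j$ is a universal polynomial in the entries of $S_{\theta\theta}^{-1}$ and in the $\theta$-derivatives of $S,\fa_0,\ldots,\fa_j$. This expansion is a ray series, because $P\mathcal I=O(\omega^{-\infty})$ also holds with a cutoff that isolates the stationary point. On $\nu=\nu_1$ the integral is Gaussian and returns the given data. So Eq.~\eqref{eq:sp} is the given ray series for $\nu<\nu_c$. For $\nu>\nu_c$ we call it the \emph{continuation}. It extends to the next conjugate point, where we repeat the construction.

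A spacetime derivative of a quantity evaluated at the stationary point acts as $\partial_a-(\partial_aS_\theta)\cdot S_{\theta\theta}^{-1}\partial_\theta$. Hence every derivative of $\Psi$ is a polynomial in $S_{\theta\theta}^{-1}$ with smooth coefficients. Every derivative of $a_j$ is such a polynomial times the prefactor in Eq.~\eqref{eq:sp}. The same polynomials apply on both sides of $\nu_c$. Restricting to $\gamma$, we find that for all multi-indices $\alpha$,
\begin{equation}
\partial^\alpha\Psi\big|_\gamma\quad\text{and}\quad\Delta^{1/2}\,\partial^\alpha a_j\big|_\gamma\quad\text{are of pole type.} \label{eq:poletype}
\end{equation}
Nothing has been assumed about the higher $\theta$-derivatives of $S$, so the caustic may be arbitrarily degenerate.

\subsection{The continued amplitudes\label{sec:cont}}

Define polynomials $p_l$ from the continued ray series by Eq.~\eqref{eq:pq}. Their coefficients are of pole type, by Eqs.~\eqref{eq:simple} and \eqref{eq:poletype}. By Sec.~\ref{sec:regular}, they satisfy the system \eqref{eq:system} away from the conjugate points.

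Subtract the smooth solution of Result~\ref{res:regular}. If the difference were not zero, we could take the least $l$ at which it is non-zero, and the highest power of $v$ that occurs there. By Eq.~\eqref{eq:system}, the corresponding coefficients have zero derivative away from the conjugate points. They are of pole type and vanish at $\nu=0$, so by Sec.~\ref{sec:fp} they vanish everywhere. This is a contradiction, and the two solutions agree.

Equation~\eqref{eq:b} therefore holds along the whole ray. It expresses $b_j$ as a polynomial of degree at most $3j$ in $\sN$, with smooth coefficients, and $\sN$ has only simple poles. We may then apply Eq.~\eqref{eq:fp} to Eq.~\eqref{eq:bdot}. Finally, if the metric and $E$ are analytic, then $\sA$, $\sB$ and the $p_l$ solve linear equations with analytic coefficients. They extend holomorphically to a complex neighbourhood of $[0,L]$. In summary:

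\begin{result}\label{res:cont}
Beyond any number of conjugate points, of any type, the amplitudes of the continuation are given by Eq.~\eqref{eq:main}, with the branch \eqref{eq:branch} and the smooth solution of Eq.~\eqref{eq:system}. Moreover:
\begin{enumerate}
\item[(a)] The function $(\nu-\nu_c)^{3j}\,b_j$ is smooth at each conjugate point $\nu_c$.
\item[(b)] The source $\Delta^{1/2}Pa_{j-1}$ is of pole type, with zero residue at each $\nu_c$, and
\begin{equation}
a_j(\nu)=\Delta^{-1/2}\Big[a_j(0)+\frac i2\,\fp\int_0^\nu\Delta^{1/2}Pa_{j-1}\,d\nu'\Big]. \label{eq:fprule}
\end{equation}
\item[(c)] If the metric and $E$ are analytic, then $b_j$ is single-valued and meromorphic in a complex neighbourhood of $[0,L]$, with poles only at the zeros of $\Delta$.
\end{enumerate}
\end{result}

Any ray of the congruence may serve as $\gamma$, so Eq.~\eqref{eq:fprule} determines the field $a_j$ from the field $a_{j-1}$.

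Part (c) has a practical consequence. Consider any holomorphic system of transport equations that yields $b_j$ before the first conjugate point, for example an NP system with the barred variables treated as independent. By the identity theorem, it also yields $b_j$ afterwards, when integrated along a nearby complex path on which its solution is regular. By Eq.~\eqref{eq:simple}, a path \emph{below} each conjugate point also produces the branch \eqref{eq:branch}.

\subsection{Exact solutions\label{sec:exact}}

Now let the spacetime be globally hyperbolic, with a smooth spacelike Cauchy surface $\Sigma$, and let a ray series be given near $\Sigma$. Let $u$ be an exact solution of Eq.~\eqref{eq:wave} whose Cauchy data differ by $O(\omega^{-\infty})$ from those of a Borel sum. We measure $\nu$ from $\Sigma$. Let $o$ be a point to the future of $\Sigma$ that is not a conjugate point of any ray.

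Take $o'$ in the chronological future of $o$, and let $K$ be the compact set $J^-(o')\cap J^+(\Sigma)$. Each ray from $\Sigma\cap K$ leaves $K$ at a finite value of $\nu$ and does not return. Rays from the rest of $\Sigma$ miss $K$. The pairs (initial point, $\nu$) that are mapped to $o$ therefore form a compact set. This set is discrete, because the map is a local diffeomorphism where $\Delta\ne0$. So only finitely many rays reach $o$.

Consider any one ray $\gamma$ from $\Sigma\cap K$, extended to a non-conjugate point outside $K$. Multiply the amplitudes on $\Sigma$ by a cutoff supported close to $\gamma(0)$, so that the rays from its support fill a thin tube. Between conjugate points, take a Borel sum of the continued ray series. Across each conjugate point, take the integral \eqref{eq:I}.

The $\fa_j$ are supported on the rays of $S$ that issue from the tube at $\nu=\nu_1$. Hence all stationary points in the support of the integrand correspond to rays of the tube, and outside the tube $\mathcal I=O(\omega^{-\infty})$ by integration by parts. If the tube is thin enough, then at most one of its rays passes through each point near $\nu_1$ or $\nu_2$, and $\psi=1$ near the corresponding $\theta$. There, $\mathcal I$ agrees with the adjacent Borel sum up to $O(\omega^{-\infty})$. Joining the pieces with cutoffs gives a field that satisfies Eq.~\eqref{eq:wave} up to $O(\omega^{-\infty})$ on $K$.

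Cover $\Sigma\cap K$ by finitely many such small neighbourhoods, and take a partition of unity. We may arrange that each ray through $o$ is the central ray of one piece, whose cutoff equals $1$ near its initial point and whose crossing intervals avoid $o$. The tubes of the other pieces then miss $o$. Let $\tilde u$ be the sum of the resulting fields. Then $P(u-\tilde u)$ is $O(\omega^{-\infty})$ on $K$, and so are the Cauchy data of $u-\tilde u$ on $\Sigma\cap K$.

The Cauchy problem for $P$ has finite propagation speed, and its solution depends continuously on the source and the data in the $C^\infty$ topology (Ref.~\cite{BGP}, Theorems 3.2.11 and 3.2.12). Hence $u-\tilde u=O(\omega^{-\infty})$ near $o$. Combining this with Result~\ref{res:cont} gives our main conclusion.

\begin{result}\label{res:exact}
Under the assumptions of this subsection, for every $j_0\ge0$,
\begin{equation}
u(o)=\sum_{\gamma\ni o}e^{i\omega\Psi_\gamma}\,\frac{e^{-i\pi\fm_\gamma/2}}{|\Delta_\gamma|^{1/2}}\sum_{j=0}^{j_0}\omega^{-j}\,b_{j,\gamma}+O(\omega^{-j_0-1}).
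\end{equation}
The sum is over the finitely many rays through $o$, and $\Psi_\gamma$ is the initial phase of $\gamma$. The coefficient $b_{j,\gamma}$ is computed along $\gamma$ alone, from Eqs.~\eqref{eq:system} and \eqref{eq:b}.
\end{result}

The estimate for $u-\tilde u$ includes derivatives. Thus the expansion of a potential also gives that of the Faraday tensor or of the linearized curvature.

\subsection{Strength of the poles\label{sec:sharp}}

To see that the order $3j$ cannot be lowered, let $p_l^\sharp$ be the part of $p_l$ of degree exactly $3l$. By Eq.~\eqref{eq:degree}, the degree of $\widehat P_rp_{l-r}$ is less than $3l$ for $r\ge2$. The part of the wave equation of degree $3l$ is therefore
\begin{equation}
\mathcal T p_l^\sharp=i\Theta\,p_{l-1}^\sharp,\qquad\mathcal T=2\partial_\nu+\big(|\dot\sA z|^2-\sA z\cdot\sR\sA z\big)\partial_v .
\end{equation}
Here $\Theta=-G_3+2G_2^i(\dot\sA z)_i$, evaluated at $y=\sA z$, is a real scalar polynomial. Let $\varphi(\nu,v,z)$ be the polynomial of degree three that solves $\mathcal T\varphi=\Theta$ and is initially the degree-three part of $\Psi$. Equation~\eqref{eq:q} gives $p_l^\sharp=(i\varphi)^la_0(0)/l!$ at $\nu=0$. Since $\mathcal T$ is a derivation, this formula holds for all $\nu$.

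Let $\nu_c$ have multiplicity one, and let $z_c$ span $\ker\sA(\nu_c)$, normalized by $|\dot\sA(\nu_c)z_c|=1$. The argument of Sec.~\ref{sec:dev} gives $\sA^{-1}=t^{-1}z_c(\dot\sA z_c)^T+O(1)$. The last of Eqs.~\eqref{eq:MN} then gives $\sN=-t^{-1}z_cz_c^T+O(1)$. The strongest pole in Eq.~\eqref{eq:b} comes from the term $r=3j$. With $\varphi_c\equiv\varphi(\nu_c,0,z_c)$, that term contains
\[
(z_c\cdot\partial_z)^{6j}p_{2j}\big|_{\nu_c}=\frac{(6j)!}{(2j)!}\,(i\varphi_c)^{2j}a_0(0).
\]
Adding a cubic form in $x$ to the initial phase adds the same form in $z$ to $\varphi$, and leaves $\sA$ unchanged. So $\varphi_c$ vanishes only on a hyperplane in the space of cubic terms.

\begin{result}\label{res:sharp}
At a conjugate point of multiplicity one,
\begin{equation}
b_j=\frac{(6j)!}{(3j)!\,(2j)!}\Big(\frac{-i\varphi_c^2}{8t^3}\Big)^{j}a_0(0)+O(t^{1-3j}). \label{eq:sharp}
\end{equation}
For $a_0(0)\neq0$ and a generic initial wavefront, the bound $3j$ is attained at every order, whatever the spacetime and the spin.
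\end{result}

The factorials in Eq.~\eqref{eq:sharp} are those of the asymptotic series of the Airy function, as they should be at a fold caustic \cite{Ludwig}.

\section{Gravitational lensing\label{sec:lensing}}

\subsection{Newman--Penrose scalars\label{sec:np}}

Label the rays near $\gamma$ by $(\zeta^1,\zeta^2,\zeta^3)$, with $\zeta^3=\Psi$, and let $\xi_\alpha=\partial/\partial\zeta^\alpha$. Give each ray a parallel frame, depending smoothly on its labels. For $\alpha=1,2$, set $\sA_{i\alpha}=e_i\cdot\xi_\alpha$, choosing the labels so that this agrees with our earlier $\sA$ on $\gamma$. With $\sB(0)=0$ and $\dot\sB(0)=\sA(0)^{-T}$, Eqs.~\eqref{eq:sympl} and \eqref{eq:MN} hold on every ray.

For any two legs $e$ and $e'$ of the frame, consider the one-form $\varpi(X)=e\cdot\nabla_Xe'$. The NP spin coefficients are linear combinations of the frame components of these forms. Since the frame is parallel and $[k,\xi_\alpha]=0$,
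\begin{equation}
\varpi(k)=0,\qquad\frac{d}{d\nu}\varpi(\xi_\alpha)=R_{e\,e'k\,\xi_\alpha}\qquad(\alpha=1,2,3). \label{eq:prec}
\end{equation}
This is Dolan's differential precession equation \cite{Dolan}. We apply it also to $\xi_3$, which connects neighbouring wavefronts and has $k\cdot\xi_3=1$. Expanding the $\xi_\alpha$ in the frame gives
\begin{equation}
\varpi(e_i)=\sum_{\alpha=1}^2(\sA^{-1})_{\alpha i}\,\varpi(\xi_\alpha),\qquad\varpi(n)=(e_i\cdot\xi_3)\,\varpi(e_i)-\varpi(\xi_3).
\end{equation}
Thus all twelve spin coefficients follow from regular equations, for any Ricci tensor, and they have at most simple poles.

The frame vectors are combinations of $\partial_\nu$ and the $\xi_\alpha$, with coefficients that are polynomial in $\sA^{-1}$ and otherwise smooth in $(\nu,\zeta)$. Hence all frame derivatives of the spin coefficients are of pole type, and their transport equations can also be integrated by Eq.~\eqref{eq:fp}.

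\subsection{Differential precession and helicity}

We now take a vacuum spacetime, and put $m=(e_1+ie_2)/\sqrt2$. Consider waves of helicity $s=0,\pm1,\pm2$ on the same congruence, described by the scalar field, the vector potential and the metric perturbation. Let $a_0=\cA\,\fe_s$, with a common non-zero scalar amplitude $\cA$ and with
\[
\fe_0=1,\qquad\fe_1=m,\qquad\fe_2=m\otimes m,\qquad\fe_{-s}=\overline{\fe}_s .
\]
The first correction to the dominant component is $\fu_s\equiv\overline\fe_s\cdot a_1/\cA$. It is of pole type by Result~\ref{res:cont}, and it satisfies $\dot\fu_s=\frac i2\cA^{-1}\,\overline\fe_s\cdot P(\cA\fe_s)$.

Define the real one-form $\Lambda_b=e_1\cdot\nabla_be_2$, so that
\[
\nabla_bm=i\Lambda_b\,m+(m\cdot\nabla_bk)\,n+(m\cdot\nabla_bn)\,k .
\]
We use the NP scalars $\rho=-m\cdot\nabla_{\mbar}k$, $\sigma=-m\cdot\nabla_mk$, $\mu=\mbar\cdot\nabla_mn$ and $\lambda=\mbar\cdot\nabla_{\mbar}n$, and the Weyl scalar $\Psi_2=R_{km\mbar n}$. Then
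\begin{align}
\mbar\cdot\Box m&=i\nabla_a\Lambda^a-\nabla_a\mbar\cdot\nabla^am=i\nabla_a\Lambda^a-\Lambda_a\Lambda^a-2\re(\rho\mu+\sigma\lambda)\nonumber\\
&=i\nabla_a\Lambda^a-\Lambda_a\Lambda^a-2\re(\dot\mu-\Psi_2),
\end{align}
where the last step uses the NP equation $\dot\mu=\rho\mu+\sigma\lambda+\Psi_2$. For $|s|=2$, the curvature term $E$ contributes a further $2R_{m\mbar m\mbar}=4\re\Psi_2$ to $\overline\fe_s\cdot P\fe_s$. By the product rule, in all five cases,
\begin{equation}
\dot\fu_s-\dot\fu_0=-\frac s2\,\cA^{-2}\nabla_a(\cA^2\Lambda^a)-\frac{is^2}2\Lambda_a\Lambda^a+is^2\re\Psi_2-i|s|\re\dot\mu . \label{eq:udot}
\end{equation}

The finite part of the integral of Eq.~\eqref{eq:udot} can be evaluated explicitly. For $\alpha=1,2$, let $\eta_\alpha=\Lambda(\xi_\alpha)$, and let $f_i=R_{e_1e_2k\,e_i}$. Equation~\eqref{eq:prec} becomes $\dot\eta=\sA^Tf$. Since $\sN\sA^T=\sB^T$,
\begin{equation}
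\Lambda_a\Lambda^a=\eta\cdot\dot\sN\eta=\frac d{d\nu}(\eta\cdot\sN\eta)-2\,\eta\cdot\sB^Tf,\qquad
\dot\sN\eta=\dot\Xi,\quad\Xi\equiv\sN\eta-\int_0^\nu\sB^Tf\,d\nu' .
\end{equation}
The vector $\Lambda^a$ is tangent to the hypersurfaces of constant phase, and its $\zeta^1,\zeta^2$ components are $\dot\sN\eta$. The volume element in the coordinates $(\nu,\zeta)$ is $|\det\sA|$, and $\cW\equiv\cA^2\det\sA$ is constant along each ray. Therefore
\begin{equation}
\cA^{-2}\nabla_a(\cA^2\Lambda^a)=\frac d{d\nu}\Big[\Lambda^a\nabla_a\nu+\cW^{-1}\partial_\alpha(\cW\,\Xi^\alpha)\Big].
\end{equation}
All of these primitives are of pole type, by Sec.~\ref{sec:np}. Equation~\eqref{eq:fp} now gives the following.

\begin{result}
In vacuum, with a single constant for the entire ray,
\begin{align}
\fu_s-\fu_0=\mathrm{const}&-\frac s2\Big[\Lambda^a\nabla_a\nu+\cW^{-1}\partial_\alpha(\cW\,\Xi^\alpha)\Big]-i|s|\re\mu-\frac{is^2}2\,\eta\cdot\sN\eta\nonumber\\
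&+is^2\int_0^\nu\big(\eta\cdot\sB^Tf+\re\Psi_2\big)\,d\nu' . \label{eq:helicity}
\end{align}
Every integrand that remains is smooth at the conjugate points.
\end{result}

Dolan tentatively interpreted differential precession as a modified tangent vector \cite{Dolan}. Its screen components are those of $K^a=k^a+s\omega^{-1}\Lambda^a$. The term of Eq.~\eqref{eq:udot} that is odd in $s$ is precisely the change of amplitude required to conserve flux along $K^a$ rather than $k^a$. Like $K^a$, the component $\fu_s$ refers to a chosen tetrad.

The integral curves of $K^a$ drift across the ray labels at the rate $s\omega^{-1}\dot\sN\eta$, which in general is not integrable. Equation~\eqref{eq:helicity} shows that the wave selects the finite part $s\omega^{-1}\Xi$. The associated displacement on the screen is
\[
\delta x=s\omega^{-1}\sA\,\Xi=s\omega^{-1}\Big(\sB\eta-\sA\int_0^\nu\sB^Tf\,d\nu'\Big).
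\]
It is smooth, and by Eqs.~\eqref{eq:sympl} it obeys $\delta\ddot x+\sR\,\delta x=s\omega^{-1}f$. This is the linearized form of the known ray equation of spin optics \cite{Oancea,Frolov}.

\subsection{An example}

Take a scalar field on the product of two-dimensional Minkowski spacetime and the unit sphere. Consider a monochromatic wave that is axisymmetric on the sphere and uniform in the flat spatial direction. The rays run along meridians and all meet at the poles, so the caustic is infinitely degenerate.

Let $\gamma$ leave the equator at $\nu=0$, with $a_0=1$ and $a_1=0$ there. Then $\sA=\mathrm{diag}(\cos\nu,1)$ and $\sN=\mathrm{diag}(\tan\nu,\nu)$. Writing $y=y^1$ and $z=z^1$, Eqs.~\eqref{eq:P12} give $P_1=0$ and
\[
P_2=\tfrac13\big(y^4\partial_v^2-\partial_v\,vy\,\partial_y-\partial_y\,vy\,\partial_v-2y^2\partial_\nu\partial_v+1\big).
\]
The initial values are $p_0=1$, $p_1=0$ and $p_2=\frac i{12}vz^2-\frac16z^2$. The solution of Eq.~\eqref{eq:system} has $p_1=0$ and
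\begin{align}
p_2={}&\tfrac i{24}\sin\nu\cos\nu\,(1+2\sin^2\nu)\,z^4+\big(\tfrac12\sin^4\nu-\tfrac16\cos^2\nu\big)z^2\nonumber\\
&+v\big[\tfrac i{12}(1+2\sin^2\nu)\,z^2-\tfrac16\sin\nu\cos\nu\big]+i\big(\tfrac18\nu+\tfrac7{24}\sin\nu\cos\nu+\tfrac14\sin^3\nu\cos\nu\big),
\end{align}
which is regular for all $\nu$. Equation~\eqref{eq:b} then yields
\begin{equation}
b_1=\tfrac i8\,(\nu+\tan\nu). \label{eq:example}
\end{equation}
This is also the finite-part integral of Eq.~\eqref{eq:bdot}, which here reads $\dot b_1=\frac i8(1+\sec^2\nu)$.

For an independent check, let $\vartheta=|\nu-\pi/2|$ be the distance from the first pole. The exact mode that is regular there is the Legendre function of $\cos\vartheta$ of degree $\kappa-\frac12$, where $\kappa=(\omega^2+\frac14)^{1/2}$. For large $\kappa$ it is proportional to
\[
(\sin\vartheta)^{-1/2}\sum_\pm e^{\pm i(\kappa\vartheta-\pi/4)}\Big(1\mp\frac{i\cot\vartheta}{8\kappa}+O(\kappa^{-2})\Big).
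\]
Since $\kappa=\omega+1/(8\omega)+\ldots$, the incoming and outgoing terms reproduce Eq.~\eqref{eq:example} before and after the pole, with a relative phase of $-\pi/2$.

\section{Discussion and conclusions\label{sec:disc}}

We have shown that the whole geometrical-optics expansion can be transported along a ray by equations that remain regular at conjugate points. One solves the deviation equation for $\sA$ and $\sB$, integrates the triangular system \eqref{eq:system}, and evaluates Eq.~\eqref{eq:b} at the observer. The caustics need not be located or classified; only their number enters, through Eq.~\eqref{eq:branch}. For the first correction, all the required operators are given in Eqs.~\eqref{eq:P12}. This extends the regular formulation of Ref.~\cite{Dolan} from the NP scalars to the wave itself, at every order and with a proven remainder.

The same argument fixes the integration constants in the singular transport equations of Refs.~\cite{DolanHigher,Shipley,BruyerePitrou,LiHouZhao}. With the finite-part convention, a caustic leaves no imprint on the amplitudes at any order beyond the Maslov phase. In particular, there is no additional jump in the phase, amplitude or polarization that depends on frequency or helicity. In an analytic spacetime such as Kerr, the singular equations can be used as they stand, on a complex path.

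The expansion is asymptotic at a fixed point away from the caustic, and is not uniform as that point approaches it. At a fold, Eq.~\eqref{eq:sharp} shows that successive terms become comparable when $|\nu-\nu_c|$ is of order $\omega^{-1/3}$. Within that layer a diffraction integral such as Eq.~\eqref{eq:I} is still needed. We have also not estimated how the remainder grows with the length of the ray, which will matter for rays that orbit a black hole many times.

\end{document}
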